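# Closed 1-forms produce initial open-closed extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Barkan, Steinebrunner and Zhang: an open 2-dimensional topological field theory, valued in a symmetric monoidal ∞-category with suitable colimits, has an initial open-closed extension, characterized by assigning Hochschild homology to the circle. The geometric input is elementary. Closed 1-forms with prescribed boundary values form an affine space, and an area-preserving flow that enters a compact surface has to leave it. This replaces arc complexes, the homotopy type of spaces of arcs, and the paracyclic category.

## 1. Introduction

Let $\mathcal V$ be a symmetric monoidal ∞-category. An open 2-dimensional field theory in $\mathcal V$ assigns an $\mathrm E_1$-algebra $A$ to the interval. Barkan, Steinebrunner and Zhang [BSZ] proved that such a theory extends universally to circles, where its value is the Hochschild homology $\int_{S^1}A$. In particular, moduli spaces of surfaces act on this object. In this paper we reprove their theorem, using an area estimate in place of the combinatorics of arcs on surfaces.

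### Bordism categories and field theories

All manifolds are smooth, compact and oriented unless stated otherwise. A *bordism* $W\colon N\to M$ between 1-manifolds with boundary is a surface with corners. Its boundary consists of the incoming part $N$, the outgoing part $M$, and the *free boundary* $\partial_{\rm free}W$, which meets $N\sqcup M$ in the corners.

The symmetric monoidal ∞-category $\mathcal{OC}$ has 1-manifolds as objects. Its morphisms are the bordisms in which every component has incoming or free boundary. Let $i\colon\mathcal O\hookrightarrow\mathcal{OC}$ be the full subcategory of disjoint unions of intervals.

Let $\mathrm{Mfd}$ be the ∞-category of 1-manifolds and orientation-preserving embeddings, and let $\mathrm{Disk}\subset\mathrm{Mfd}$ be the full subcategory of disjoint unions of intervals. For a full subcategory $\mathcal A\subset\mathcal B$ we write $\mathcal A_{/b}=\mathcal A\times_{\mathcal B}\mathcal B_{/b}$.

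In §2.3 we construct a symmetric monoidal functor $c\colon\mathrm{Mfd}\to\mathcal{OC}$ with $c(M)\simeq M$. For a symmetric monoidal functor $F\colon\mathcal O\to\mathcal V$, the composite $Fc|_{\mathrm{Disk}}$ is an $\mathrm E_1$-algebra structure on $F(D^1)$. Its factorization homology is
$$\int_M F(D^1)=\operatorname*{colim}_{D\in\mathrm{Disk}_{/M}}F(cD).$$
If $G\colon\mathcal{OC}\to\mathcal V$ extends $F$, then $Gc$ provides a *canonical map* from this colimit to $G(M)$.

**Theorem 1.1** (Main theorem, [BSZ]). *Suppose that $\mathcal V$ has geometric realizations and that $\otimes$ preserves them in each variable. Then restriction*
$$i^*\colon\mathrm{Fun}^\otimes(\mathcal{OC},\mathcal V)\longrightarrow\mathrm{Fun}^\otimes(\mathcal O,\mathcal V)$$
*has a fully faithful left adjoint $i_!$. Thus $i_!F$ is the initial symmetric monoidal extension of $F$. It is also the unique symmetric monoidal extension $G$ for which the canonical map $\int_{S^1}F(D^1)\to G(S^1)$ is an equivalence.*

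We also prove the more general form given in [BSZ], which assumes only the one colimit defining $\int_{S^1}F(D^1)$; see Theorem 6.2. Both forms follow formally from this statement.

**Theorem 1.2.** *For every 1-manifold $M$, the functor $c\colon\mathrm{Disk}_{/M}\to\mathcal O_{/M}$ is final.*

### A dynamical perspective

Let $W$ be a bordism from a union of intervals to a closed 1-manifold $S$. Theorem 1.2 says, roughly, that there is a contractible choice of ways to join every circle of $S$ to the free boundary of $W$ by disjoint strips.

Strips cannot be averaged, but closed 1-forms can. We therefore consider the affine space $X$ of closed 1-forms on $W$ that restrict to a fixed length form on $S$ and vanish on the incoming boundary. Each of them defines an area-preserving flow that enters $W$ along $S$. Since $W$ has finite area, almost every trajectory leaves again, and it can only leave through the free boundary. Nearby trajectories then sweep out strips.

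For a union of intervals $K\subset S$, the forms whose trajectories through $K$ all leave transversally make up an open subset of $X$. This subset has the homotopy type of the space of strips starting at $K$. The colimit that we need to compute is thus the homotopy colimit of an open cover of an affine space.

### Related work

a. *The original proof.* The only earlier proof that we know in this generality is that of [BSZ]. It identifies the slices of the bordism category with categories of embeddings and finds the paracyclic category inside one of them. It then uses Gramain's theorem [Gra] to pass to isotopy classes of arcs, and concludes by the contractibility of an arc complex of the kind studied in [Hat91].

We keep from [BSZ] the definition of $c$ by collars, the description of morphisms in slices as embeddings, and the formal passage from Theorem 1.2 to Theorem 1.1. We prove what we need of these below. The new part is the proof of Theorem 1.2. We do not treat the further theorem of [BSZ] that $\mathcal O$ is dense in $\mathcal{OC}$, which uses embedding calculus.

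b. *Variants.* Theorem 1.1 refines results for chain complexes due to Costello [Cos] and Wahl–Westerland [WW]. Bianchi and Zhang [BZ] prove an analogue for graph cobordisms.

c. *Forms and flows.* The closest precedent that we know for our method is Hatcher's second proof that the cyclic cycle complex is contractible [Hat08]. It replaces weighted cycles by maps to the circle and recovers them from regular values. Flow lines leaving a boundary circle also underlie Bödigheimer's slit models of moduli spaces [Böd], and weighted arcs are treated as measured foliations in [KLP]. Our area estimate is the classical argument for Poincaré recurrence.

## 2. The bordism category and its collars

In this section we fix the model of $\mathcal{OC}$, compute mapping spaces in its slices, and construct $c$. Spaces of smooth maps and forms carry the $C^\infty$-topology.

### 2.1. The bordism category

A *$[k]$-walled bordism* is a bordism cut into $k$ consecutive bordisms along $k+1$ disjoint 1-manifolds, its *walls*. The first and last walls are the incoming and outgoing boundaries. Walls and pieces may be empty, and for $k=0$ we just have a 1-manifold.

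Let $\mathcal{OC}[k]$ be the classifying space of the topologically enriched groupoid whose objects are the $[k]$-walled bordisms with all pieces in $\mathcal{OC}$, and whose morphisms are the diffeomorphisms preserving each piece. A face map forgets a wall, and discards the outer piece if that wall was the first or the last.

This is a semi-simplicial Segal space, with cylinders as quasi-units. Such an object extends uniquely to a Segal space, and so does any map that preserves quasi-units [Hau]. By definition $\mathcal{OC}$ is the associated ∞-category. Its symmetric monoidal structure is obtained by labelling components with the elements of finite sets. This is the definition of [BSZ, §2.1], following [KK]. We only omit the auxiliary embeddings in Euclidean space, which does not change the groupoids up to equivalence.

If a Segal space $Y_\bullet$ presents $\mathcal Y$, then the fibres of $Y_{1+\bullet}\to Y_0$ and $Y_{\bullet+1}\to Y_0$ over $y$ present $\mathcal Y_{y/}$ and $\mathcal Y_{/y}$. Indeed, this holds for the Rezk nerve, and both constructions preserve Dwyer–Kan equivalences. Restricting diffeomorphisms to the outgoing boundary is a fibration. Hence $\mathcal{OC}_{/M}$ is presented by the Segal space $T_\bullet$ in which $T_k$ classifies $[k+1]$-walled bordisms ending at $M$ and diffeomorphisms fixing $M$ pointwise.

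### 2.2. Mapping spaces in slices

Let $C$ and $W$ be objects of $\mathcal{OC}_{/M}$. Consider embeddings $j\colon C\to W$ that are the identity on $M$, miss the incoming boundary of $W$, and satisfy $j^{-1}(\partial_{\rm free}W)=\partial_{\rm free}C$. Such an embedding cuts $W$ along a wall into $j(C)$ and a complementary bordism. Let $\mathrm{Emb}_M(C,W)$ be the space of those $j$ whose complementary bordism is in $\mathcal{OC}$.

We use the *isotopy extension theorem* [Cer] in the following form. For $j'$ near a given $j$, there are diffeomorphisms $g_{j'}$ of the bordism $W$ that fix $M$, depend continuously on $j'$, and satisfy $j'=g_{j'}\circ j$.

**Lemma 2.1.** *Let $W\in\mathcal{OC}_{/M}$.*

1. *For every $C$ we have $\mathrm{Map}_{\mathcal{OC}_{/M}}(W,C)\simeq\mathrm{Emb}_M(C,W)$.*
2. *Let $(C_p)$ be objects of $\mathcal{OC}_{/M}$ indexed by a poset $P$. Suppose that for $p<q$ we have $C_q\subset C_p$, with the inclusion lying in $\mathrm{Emb}_M(C_q,C_p)$. Then $p\mapsto C_p$ defines a functor $P\to\mathcal{OC}_{/M}$, and*
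$$\operatorname*{colim}_{p\in P}\mathrm{Map}_{\mathcal{OC}_{/M}}(W,C_p)\simeq\operatorname*{hocolim}_{p\in P}\mathrm{Emb}_M(C_p,W),$$
*where the maps in the right-hand diagram are restrictions.*

*Proof.* Part (1) is the case of (2) in which $P$ is a point.

A chain $p_0<\dots<p_k$ determines a point $C$ of $T_k$, namely $C_{p_0}$ with the incoming boundaries of the $C_{p_l}$ as walls. This assignment commutes strictly with face maps. The nerve of $P$ is obtained from its strict chains by freely adding degeneracies, so we get the required functor.

The colimit is the classifying space of the comma category of $P$ under $W$. It is therefore the realization of the semi-simplicial space
$$[k]\longmapsto\coprod_{p_0<\dots<p_k}\Phi(p_0,\dots,p_k),$$
where $\Phi(p_0,\dots,p_k)$ is the homotopy fibre over $(W,C)$ of the map $T_{k+1}\to T_0\times T_k$ given by the first vertex and its opposite face.

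This fibre is the classifying space of the topological groupoid of triples $(V,\alpha,\beta)$. Here $V$ is a $[k+2]$-walled bordism ending at $M$, and $\alpha\colon V\to W$ is a diffeomorphism. The map $\beta$ is a wall-preserving diffeomorphism from $C$ to $V$ with its first piece removed. Both $\alpha$ and $\beta$ fix $M$.

Send such a triple to $\alpha\beta\in\mathrm{Emb}_M(C_{p_0},W)$. This again commutes strictly with face maps. Every embedding arises, by taking $V$ to be $W$ with the induced walls. Two triples give the same embedding exactly when they are isomorphic, and the isomorphism is then unique. For fixed $V$, isotopy extension provides local sections of $(\alpha,\beta)\mapsto\alpha\beta$, so this map is a principal $\mathrm{Aut}(V)$-bundle over an open subset. These open subsets partition the embedding space as $V$ runs through the isomorphism classes.

Hence $\Phi(p_0,\dots,p_k)\to\mathrm{Emb}_M(C_{p_0},W)$ is an equivalence. Substituting gives the Bousfield–Kan formula for the homotopy colimit. ∎

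The mirror image of this argument computes mapping spaces in $\mathcal{OC}_{\emptyset/}$. The space of maps from $V$ to $V'$ is the space $\mathrm{Emb}_\emptyset(V,V')$ of embeddings $j$ that miss the outgoing boundary of $V'$ and satisfy $j^{-1}(\partial_{\rm free}V')=\partial_{\rm free}V$. No condition on the complement is needed here, since each of its components has incoming boundary or is a component of $V'$.

### 2.3. The $\mathrm E_1$-algebra structure on $D^1$

Let $g\colon M\to[0,\infty)$ be a smooth function that vanishes exactly on $\partial M$, with nonzero derivative there. The region $\{(x,s):0\le s\le g(x)\}$ is a bordism from $\emptyset$ to the graph of $g$, with free boundary $M\times0$. We orient both of these boundary parts like $M$. Call a bordism of this form a *collar*, and let $\mathrm{Col}\subset\mathcal{OC}_{\emptyset/}$ be the full symmetric monoidal subcategory of collars.

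**Lemma 2.2.** *Taking the free boundary defines a symmetric monoidal equivalence $\mathrm{Col}\to\mathrm{Mfd}$.*

*Proof.* Let $\mathrm{Mfd}[k]$ be the homotopy quotient of the space of strings of embeddings $M_0\to\dots\to M_k$ by diffeomorphisms of the $M_l$. The fibres of $\mathrm{Mfd}[k]\to\mathrm{Mfd}[0]^{k+1}$ are the products $\prod_l\mathrm{Emb}(M_{l-1},M_l)$. So $\mathrm{Mfd}[\bullet]$ is a Segal space, and the map to it from the topological nerve of $\mathrm{Mfd}$ is a Dwyer–Kan equivalence.

A $k$-simplex of $\mathrm{Col}$ is a nested sequence of collars $V_0\subset\dots\subset V_k$. Send it to $\partial_{\rm free}V_0\subset\dots\subset\partial_{\rm free}V_k$. This respects face maps, quasi-units and labellings, so it defines a symmetric monoidal functor. The functor is essentially surjective, and on mapping spaces it is the restriction
$$\mathrm{Emb}_\emptyset(V,V')\longrightarrow\mathrm{Emb}(\partial_{\rm free}V,\operatorname{int}\partial_{\rm free}V')\simeq\mathrm{Emb}(\partial_{\rm free}V,\partial_{\rm free}V').$$
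This is a weak equivalence by the contractibility of spaces of collars [Cer]. Explicitly, use collar coordinates on $V'$. A compact family of embeddings $j$ can be deformed to $j(x,\varepsilon s)$. For small $\varepsilon$, the straight line from there to $(j(x,0),\varepsilon s)$ consists of embeddings, because along $s=0$ the derivatives are triangular with positive diagonal. ∎

**Definition 2.3.** The functor $c$ is the composite $\mathrm{Mfd}\simeq\mathrm{Col}\subset\mathcal{OC}_{\emptyset/}\to\mathcal{OC}$.

In [BSZ] the first step is described as a fully faithful left adjoint of $\partial_{\rm free}$ whose image consists of the collars. It is thus the inverse of the same equivalence, and our canonical map agrees with theirs.

## 3. Preliminaries and outline of the proof

### 3.1. Three standard tools

**Finality.** By Quillen's Theorem A [HTT, 4.1.3.1], a functor $u\colon I\to\mathcal A_{/b}$ is final if and only if $\operatorname{colim}_{p\in I}\mathrm{Map}_{/b}(w,u(p))$ is contractible for all $w\in\mathcal A_{/b}$. These colimits are the fibres of the maps
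$$\operatorname*{colim}_{p\in I}\mathrm{Map}(a,u(p))\longrightarrow\mathrm{Map}(a,b),\qquad a\in\mathcal A,\tag{1}$$
so it is equivalent to ask that all maps (1) be equivalences. Moreover, if $u$ is final, then $u'$ is final if and only if $u'\circ u$ is [HTT, 4.1.1.3].

**Open covers.** Let $p\mapsto B_p$ be an order-preserving map from a poset to the open subsets of a topological space $B$. Suppose that $\{p:b\in B_p\}$ is weakly contractible for each $b\in B$. Then $\operatorname{hocolim}_pB_p\to B$ is a weak equivalence [HA, A.3.1].

**Convexity.** Let $B$ be metrizable, let $E$ be a topological vector space, and let $Z\subset B\times E$. Suppose that $Z\to B$ has convex fibres and admits a continuous section near every point. Then it is a homotopy equivalence. Indeed, a partition of unity gives a global section, and straight lines retract $Z$ onto it.

### 3.2. Outline of the proof

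Fix a closed 1-manifold $S$. We compare $\mathrm{Disk}_{/S}$ and $\mathcal O_{/S}$ by mapping one poset to both.

**Definition 3.1.** Let $P$ be the set of smooth functions $f\colon S\to(-\infty,1)$ that have $0$ as a regular value and take a negative value on every component of $S$. Write $f<g$ if $f(x)<g(x)$ for all $x$. Put
$$D_f=\{f\ge0\},\qquad K_f=\{f\le0\},\qquad C_f=\{(x,s)\in S\times[0,1]:s\ge f(x)\}.$$

Each $D_f$ is a disjoint union of intervals, so $f\mapsto D_f$ is a functor $P\to\mathrm{Disk}_{/S}$. The surface $C_f$ is a bordism from the graph of $f|_{D_f}$ to $S=S\times1$, with free boundary $K_f\times0$. It consists of a neighbourhood of $S$ together with the strips $K_f\times[0,1]$.

The composite $P\to\mathrm{Disk}_{/S}\xrightarrow{c}\mathcal O_{/S}$ is the functor $f\mapsto C_f$ of Lemma 2.1. To see this, adjoin the constant function $1$ to $P$ as a maximum. The regions $V_f=\{0\le s\le f(x)\}$ are nested collars, so they define a functor $P\cup\{1\}\to\mathrm{Col}$. Taking free boundaries gives exactly the diagram of inclusions $D_f\subset S$, and the piece of $V_1$ beyond $V_f$ is $C_f$.

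Theorem 1.2 will follow from two statements.

**Proposition A.** *The functor $P\to\mathrm{Disk}_{/S}$, $f\mapsto D_f$, is final.*

**Proposition B.** *The functor $P\to\mathcal O_{/S}$, $f\mapsto C_f$, is final.*

Both are applications of one covering lemma. For Proposition A we cover a space of embeddings, and for Proposition B an affine space of forms.

## 4. Proposition A: open covers

The arguments of this section are standard in factorization homology; compare [HA, 5.5.2.13].

**Lemma 4.1.** *Let $B$ be a topological space and let $U\subset B\times S$ be open. Suppose that each slice $U_b\subset S$ meets every component of $S$. Then the sets $B_f=\{b:K_f\subset U_b\}$ are open, and $\operatorname{hocolim}_{f\in P}B_f\to B$ is a weak equivalence.*

*Proof.* The set $B_f$ is open because $K_f$ is compact, and it grows with $f$. It suffices to show that each poset
$$P_b=\{f:b\in B_f\}=\{f:f>0\text{ on }S\setminus U_b\}$$
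is cofiltered. It is nonempty because $U_b$ meets every component. If $f,g\in P_b$, then $\min(f,g)$ is positive on the compact set $S\setminus U_b$. So is any smooth function slightly below $\min(f,g)$. After subtracting a small constant to make $0$ a regular value, such a function is a common lower bound in $P_b$. ∎

*Proof of Proposition A.* For $D\in\mathrm{Disk}$, take $B=\mathrm{Emb}(D,S)$ and $U_e=S\setminus e(D)$. Disjoint closed intervals cannot cover a circle, so Lemma 4.1 applies. Since $B_f=\mathrm{Emb}(D,\operatorname{int}D_f)\simeq\mathrm{Emb}(D,D_f)$, it shows that (1) is an equivalence. ∎

The same lemma gives the classical fact that $\int_{S^1}$ is a geometric realization; compare [HA, 5.5.3.11] and [AF].

**Corollary 4.2.** *There is a final functor $\Delta^{\rm op}\to\mathrm{Disk}_{/S^1}$.*

*Proof.* Fix $z\in S^1$. Let $\mathrm{Disk}_*$ consist of unions of intervals with an interior base point, and based embeddings. Put $J=(\mathrm{Disk}_*)_{/(S^1,z)}$. The spaces of based embeddings involved have contractible components, determined by the order in which the intervals appear. Cutting at $z$ and taking components therefore identifies $J$ with the category of finite linear orders with distinct endpoints and monotone maps preserving the endpoints. This category is $\Delta^{\rm op}$.

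Let $P_*=\{f\in P:f(z)>0\}$, an upward closed subposet. Apply Lemma 4.1 with $U_e=S^1\setminus(e(D)\cup\{z\})$, first to $B=\mathrm{Emb}_*(D,S^1)$ and then to $B=\mathrm{Emb}(D,S^1)$. In both cases $B_f$ is empty unless $f\in P_*$, and otherwise it consists of the embeddings into $\operatorname{int}D_f$. Hence $P_*\to J$ and $P_*\to\mathrm{Disk}_{/S^1}$ are final, and so is $J\to\mathrm{Disk}_{/S^1}$. ∎

## 5. Proposition B: closed 1-forms

Fix an object $W\colon N\to S$ of $\mathcal O_{/S}$ and put $E_f=\mathrm{Emb}_S(C_f,W)$. By Lemma 2.1 we have to show that $\operatorname{hocolim}_fE_f$ is contractible.

Every component of $W$ has free boundary, since the endpoints of an incoming interval lie on the free boundary. For the same reason, the condition on the complementary bordism in the definition of $E_f$ is automatic. A component of the complement either meets the new wall, which consists of intervals, or is a component of $W$.

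### 5.1. An affine space of flows

Choose a positive area form $\sigma$ on $W$, and a 1-form $dx$ on $S$ that is positive for the boundary orientation. We also write $dx$ for its pullback to subsets of $S\times\mathbb R$. Let
$$X=\{\omega\in\Omega^1(W):\ d\omega=0,\ \ \omega|_S=dx,\ \ \omega_y=0\text{ for all }y\in N\}.$$

**Lemma 5.1.** *The space $X$ is contractible.*

*Proof.* It is convex, so we only need to find a point in it. Join each circle of $S$ to the interior of the free boundary by a properly embedded arc. A bump form in the direction normal to such an arc is a closed 1-form supported near the arc. Some linear combination $\omega_0$ of these forms has the same integral as $dx$ over every circle of $S$. Then $\omega_0|_S-dx=du$ for a function $u$ on $S$. Extend $u$ over $W$ so that it vanishes near $N$. Then $\omega_0-du\in X$. ∎

For $\omega\in X$, define a vector field $v$ by $\iota_v\sigma=-\omega$. It vanishes on $N$, points strictly inwards along $S$, and satisfies $\omega(v)=0$.

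Let $\phi(x,t)$ be the trajectory starting at $x\in S$, and let $\tau(x)\in(0,\infty]$ be the first positive time at which it meets $\partial W$. A trajectory cannot arrive at $S$ from the interior, and it cannot reach a zero of $v$ in finite time. So if $\tau(x)<\infty$, it ends in $\partial_{\rm free}W\setminus N$.

We say that $x$ *escapes* if $\tau(x)<\infty$ and $v$ is transverse to $\partial W$ at the endpoint. Let $U_\omega\subset S$ be the set of escaping points. Smooth dependence of flows on parameters and the implicit function theorem give the following:

- $\tau$ is lower semicontinuous as a function of $(\omega,x)$;
- the set $\{(\omega,x):x\in U_\omega\}$ is open in $X\times S$;
- on this set $\tau$ is smooth in $x$, and it and its $x$-derivatives are continuous in $(\omega,x)$.

Consider $\phi$ on the domain
$$\Gamma=\{(x,t):0\le t<\tau(x)\}\cup\{(x,\tau(x)):x\in U_\omega\}.$$
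It is injective there, because no trajectory returns to $S$. The form $\phi^*\omega$ is closed, vanishes on $\partial_t$, and restricts to $dx$ at $t=0$. Together with $\iota_v\sigma=-\omega$, this gives
$$\phi^*\omega=dx,\qquad\phi^*\sigma=dx\wedge dt.\tag{2}$$
In particular, $\phi$ is an injective immersion on $\Gamma$.

**Lemma 5.2.** *For every $\omega\in X$, almost every point of $S$ escapes.*

*Proof.* By (2), the trajectories starting in a measurable set $Q\subset S$ sweep out area $\int_Q\tau\,dx$. Since $W$ has finite area, $\tau$ is finite almost everywhere.

Now let $Q$ be the set of points whose trajectories end tangentially. Extend $v$ to a compactly supported vector field on a larger open surface $W^+$, with flow $\psi_t$. The map
$$\partial_{\rm free}W\times\mathbb R\longrightarrow W^+,\qquad(y,t)\longmapsto\psi_t(y)$$
is singular at $(y,t)$ whenever $v(y)$ is tangent to the boundary. So the trajectories starting in $Q$ consist of critical values, and by Sard's theorem they sweep out area zero. As $\tau>0$, the set $Q$ has measure zero. ∎

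In particular, $U_\omega$ meets every component of $S$. Put $X_f=\{\omega\in X:K_f\subset U_\omega\}$. Lemmas 4.1 and 5.1 give
$$\operatorname*{hocolim}_{f\in P}X_f\simeq X\simeq *.\tag{3}$$

### 5.2. Comparison with embeddings

Let
$$Z_f=\{(j,\omega)\in E_f\times X:j^*\omega=dx\}.$$
This is a functor of $f\in P$ by restriction of $j$. We show that both of its projections have convex fibres and local sections.

**Lemma 5.3.** *The projection $Z_f\to E_f$ is a homotopy equivalence.*

*Proof.* The fibres are convex. To see that the fibre over $j$ is nonempty, pick $\omega_0\in X$. The closed form $j^*\omega_0-dx$ restricts to zero on the deformation retract $S\times1$ of $C_f$, so it equals $du$ for a function $u$. Extend $u\circ j^{-1}$ to a function $\tilde u$ on $W$ that vanishes near $N$. Then $\omega=\omega_0-d\tilde u$ lies in the fibre.

For $j'$ near $j$, write $j'=g_{j'}\circ j$ by isotopy extension. Then $j'\mapsto(j',(g_{j'}^{-1})^*\omega)$ is a local section, and the convexity principle of §3.1 applies. ∎

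**Lemma 5.4.** *The projection $Z_f\to X$ has image $X_f$ and is a homotopy equivalence onto it.*

*Proof.* Let $(j,\omega)\in Z_f$. Since $j^*\omega=dx$, the form $\omega$ has no zeros on the image of $j$, and it vanishes on $j_*\partial_s$. Hence $j_*\partial_s=\mu v$ for a smooth, nowhere zero function $\mu$ on $C_f$. This function is negative along $S$, and so everywhere. Putting $h(x,s)=\int_1^s\mu(x,r)\,dr$, we obtain
$$j(x,s)=\phi(x,h(x,s)).\tag{4}$$
The point $j(x,s)$ is interior to $W$ for $0<s<1$. For $x\in K_f$, the curve $j(x,-)$ meets the free boundary transversally at $s=0$. Therefore $\omega\in X_f$, and $h$ satisfies

1. $h(x,1)=0$ and $\partial_sh<0$;
2. $h(x,s)<\tau(x)$ for $s>0$, and $h(x,0)=\tau(x)$ for $x\in K_f$.

Conversely, let $\omega\in X_f$ and let $h\in C^\infty(C_f)$ satisfy these two conditions. Then $(x,s)\mapsto(x,h(x,s))$ embeds $C_f$ in $\Gamma$. So (4) defines an element $j\in E_f$, and $j^*\omega=dx$ by (2).

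Both constructions are continuous. They identify $Z_f$ with the subspace of $X_f\times C^\infty(C_f)$ cut out by the two conditions, which are convex in $h$.

It remains to find a section near a given $\omega_0\in X_f$. Choose a smooth function $\lambda\colon S\to[0,1]$ that equals $1$ on $K_f$ and has support in $U_{\omega_0}$. Choose $\varepsilon>0$ with $\varepsilon<\tau_{\omega_0}$ everywhere. For $\omega$ near $\omega_0$ we still have $\operatorname{supp}\lambda\subset U_\omega$ and $\varepsilon<\tau_\omega$. Then
$$h_\omega(x,s)=(1-s)\bigl(\lambda(x)\tau_\omega(x)+(1-\lambda(x))\varepsilon\bigr),$$
with $\lambda\tau_\omega$ read as zero where $\lambda=0$, satisfies both conditions and depends continuously on $\omega$. The convexity principle applies again. ∎

*Proof of Proposition B.* The maps $E_f\leftarrow Z_f\to X_f$ are strictly natural in $f$. By Lemmas 5.3 and 5.4 and by (3),
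$$\operatorname*{hocolim}_fE_f\simeq\operatorname*{hocolim}_fZ_f\simeq\operatorname*{hocolim}_fX_f\simeq *.\qquad∎$$

**Remark 5.5.** The boundary condition defining $\mathcal{OC}$ is exactly what makes $X$ nonempty. If the boundary of some component of $W$ were nonempty and entirely outgoing, then $X$ would be empty by Stokes' theorem.

## 6. Proof of the main theorems

### 6.1. The slices of $\mathcal O$

An embedding of intervals into a disjoint union splits uniquely according to the two summands. Hence disjoint union is an equivalence
$$\mathrm{Disk}_{/M}\times\mathrm{Disk}_{/M'}\xrightarrow{\ \simeq\ }\mathrm{Disk}_{/M\sqcup M'}.\tag{5}$$

*Proof of Theorem 1.2.* For closed $M$, the theorem follows from Propositions A and B by cancellation of final functors.

In general write $M=S\sqcup R$, with $S$ closed and $R$ a union of intervals. Since $\mathrm{Disk}_{/R}$ has a terminal object, (5) shows that $-\sqcup R\colon\mathrm{Disk}_{/S}\to\mathrm{Disk}_{/M}$ is final. It therefore suffices to show that
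$$\operatorname*{colim}_{D\in\mathrm{Disk}_{/S}}\mathrm{Map}_{\mathcal{OC}}(N,cD\sqcup R)\longrightarrow\mathrm{Map}_{\mathcal{OC}}(N,S\sqcup R)$$
is an equivalence for all $N\in\mathcal O$.

The object $R$ is dualizable in $\mathcal O$. Evaluation and coevaluation are given by bending the cylinder $R\times[0,1]$, every component of which has free boundary. Thus $\mathrm{Map}(N,-\sqcup R)\simeq\mathrm{Map}(N\sqcup R^\vee,-)$ as functors on $\mathcal{OC}$. Since $N\sqcup R^\vee\in\mathcal O$, the closed case applies. ∎

### 6.2. Operadic Kan extensions

Call a colimit in $\mathcal V$ *$\otimes$-stable* if it is preserved by $-\otimes y$ for every $y\in\mathcal V$. We use the following case of Lurie's theory of free algebras.

**Theorem 6.1** ([HA, 3.1.3.2, 3.1.3.3 and 3.1.1.17]). *Let $\mathcal A\subset\mathcal B$ be a full symmetric monoidal subcategory, and let $F\colon\mathcal A\to\mathcal V$ be symmetric monoidal. Suppose that $\mathcal A_{/b}\to\mathcal A\to\mathcal V$ has a $\otimes$-stable colimit for every $b\in\mathcal B$. Then there are a lax symmetric monoidal functor $L\colon\mathcal B\to\mathcal V$ and a monoidal transformation $\eta\colon F\to L|_{\mathcal A}$ exhibiting $L$ as the pointwise left Kan extension of $F$. For every lax symmetric monoidal $G$, the induced map*
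$$\mathrm{Map}(L,G)\longrightarrow\mathrm{Map}(F,G|_{\mathcal A})$$
*of spaces of monoidal transformations is an equivalence.*

Lurie indexes the colimit at $b$ by tuples $(a_1,\dots,a_n)$ with a map $a_1\otimes\dots\otimes a_n\to b$. The tuples of length one form a final subcategory, because the tensor product is left adjoint to their inclusion. This gives the form stated here.

### 6.3. Main theorem

**Theorem 6.2.** *Let $\mathcal V$ be any symmetric monoidal ∞-category, and let $F\colon\mathcal O\to\mathcal V$ be symmetric monoidal. Suppose that the colimit $\int_{S^1}F(D^1)$ exists and is $\otimes$-stable. Then the operadic left Kan extension $i_!F$ exists, extends $F$, and is strong symmetric monoidal. A symmetric monoidal extension $G$ of $F$ is initial if and only if the canonical map $\int_{S^1}F(D^1)\to G(S^1)$ is an equivalence. In particular, the space of extensions with this property is contractible.*

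*Proof.* We first show existence. If two diagrams have $\otimes$-stable colimits, then so does their tensor product, indexed by the product category, and its colimit is the tensor product of the two colimits. The colimit $\int_MF(D^1)$ exists and is $\otimes$-stable for $M=S^1$ by assumption. The same holds for $M=D^1$ and $M=\emptyset$, because $\mathrm{Disk}_{/M}$ then has a terminal object. By (5), it holds for every $M$.

By Theorem 1.2 we may thus apply Theorem 6.1. We obtain a lax symmetric monoidal functor $L=i_!F$ with $L(M)\simeq\int_MF(D^1)$. The transformation $\eta$ is an equivalence because $i$ is fully faithful. In particular, $L$ preserves the unit.

To see that $L$ is strong, consider the square
$$\begin{array}{ccc}F(cD)\otimes F(cD')&\longrightarrow&L(M)\otimes L(M')\\ \downarrow&&\downarrow\\ F(cD\sqcup cD')&\longrightarrow&L(M\sqcup M'),\end{array}$$
which is natural in $(D,D')\in\mathrm{Disk}_{/M}\times\mathrm{Disk}_{/M'}$. The top row is a colimit cocone by $\otimes$-stability, and the bottom row is one by (5). The left map is an equivalence, hence so is the right map.

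By Theorem 6.1, $L$ is the initial extension of $F$. For any symmetric monoidal extension $G$, the resulting monoidal transformation $L\to G$ is an equivalence at $D^1$, and at $S^1$ it is the canonical map. Every object of $\mathcal{OC}$ is a disjoint union of intervals and circles. So $L\to G$ is an equivalence exactly when the canonical map is. Finally, the initial objects of an ∞-category form a contractible space when they exist. ∎

*Proof of Theorem 1.1.* By Corollary 4.2, every $F$ satisfies the hypothesis of Theorem 6.2. The universal property in Theorem 6.1 then says that $F\mapsto i_!F$ is left adjoint to $i^*$. The unit $\eta$ is an equivalence, so $i_!$ is fully faithful. The characterization of $i_!F$ is the last part of Theorem 6.2. ∎

## References

[AF] D. Ayala and J. Francis, *Traces for factorization homology in dimension 1*, arXiv:2105.01143.

[Böd] C.-F. Bödigheimer, *Configuration models for moduli spaces of Riemann surfaces with boundary*, Abh. Math. Sem. Univ. Hamburg 76 (2006).

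[BSZ] S. Barkan, J. Steinebrunner and A. Y. Zhang, *Open 2D TFTs admit initial open-closed extensions*, arXiv:2509.02553.

[BZ] A. Bianchi and A. Y. Zhang, *Universal property of graph cobordisms*, arXiv:2601.03766.

[Cer] J. Cerf, *Topologie de certains espaces de plongements*, Bull. Soc. Math. France 89 (1961).

[Cos] K. Costello, *Topological conformal field theories and Calabi–Yau categories*, Adv. Math. 210 (2007).

[Gra] A. Gramain, *Le type d'homotopie du groupe des difféomorphismes d'une surface compacte*, Ann. Sci. École Norm. Sup. 6 (1973).

[HA] J. Lurie, *Higher Algebra*, 2017.

[Hat91] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).

[Hat08] A. Hatcher, *The cyclic cycle complex of a surface*, arXiv:0806.0326.

[Hau] R. Haugseng, *Segal spaces, spans, and semicategories*, Proc. Amer. Math. Soc. 149 (2021).

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.

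[KK] M. Krannich and A. Kupers, *The Disc-structure space*, Forum Math. Pi 12 (2024).

[KLP] R. Kaufmann, M. Livernet and R. Penner, *Arc operads and arc algebras*, Geom. Topol. 7 (2003).

[WW] N. Wahl and C. Westerland, *Hochschild homology of structured algebras*, Adv. Math. 288 (2016).
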